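\documentclass{amsart}

\usepackage{amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Classifying Cantor sets by counting]{Classifying Cantor sets by counting separated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrelli, Hare and Molter showed that two Cantor sets with monotone gap
sequences have the same dimension partition exactly when the sequences are
weak tail-equivalent. We give a short, self-contained proof of their
classification theorem, in which Hausdorff and packing measures are estimated
together by a single count of separated points.
\end{abstract}

\maketitle

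\section{Introduction}

The Hausdorff and packing dimensions of a set $E\subseteq\mathbb{R}$ come
from testing it against the powers $t^{s}$. More is learned by testing it
against the whole class $\mathcal{D}$ of dimension functions $h$, and recording
whether the Hausdorff measure $H^{h}(E)$ and the packing measure $P^{h}(E)$
are zero, positive and finite, or infinite (see Section~\ref{sec-measures}).

\begin{definition}[\cite{CHM}]
Let $\mathcal{H}_{0}^{E}$, $\mathcal{H}_{1}^{E}$, $\mathcal{H}_{\infty}^{E}$
consist of those $h\in\mathcal{D}$ for which, respectively, $H^{h}(E)=0$,
$0<H^{h}(E)<\infty$, $H^{h}(E)=\infty$. Let $\mathcal{P}_{0}^{E}$,
$\mathcal{P}_{1}^{E}$, $\mathcal{P}_{\infty}^{E}$ be the corresponding classes
for $P^{h}$. The six classes $\mathcal{H}_{\alpha}^{E}\cap\mathcal{P}_{\beta}^{E}$,
$\alpha\leq\beta$, form the \emph{dimension partition} of $E$. When
$h\in\mathcal{H}_{1}^{E}\cap\mathcal{P}_{1}^{E}$, we call $E$ \emph{$h$-regular}.
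\end{definition}

Every positive, non-increasing, summable sequence $a$ is the sequence of gap
lengths of a canonical Cantor set $C_{a}$. Besicovitch and Taylor \cite{BT}
related the size of such sets to the tails of $\sum a_{n}$, and Cabrelli,
Mendivil, Molter and Shonkwiler \cite{CMMS} built from the tails a dimension
function $h_{a}$ adapted to $C_{a}$. The main theorem of Cabrelli, Hare and
Molter \cite{CHM} says that each of the following determines the others: the
dimension partition of $C_{a}$, the functions for which $C_{a}$ is regular,
$h_{a}$ up to equivalence, and $a$ up to weak tail-equivalence. For later
developments see Ng's thesis \cite{Ng} and the survey \cite{ACM}.

The proof in \cite{CHM} has three layers. It starts from two results of
Garc\'{\i}a, Molter and Scotto \cite{GMS}, which estimate the Hausdorff measure
and the packing pre-measure of $C_{a}$. It passes from pre-measure to measure
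through a density lemma, proved with the Vitali covering theorem for Borel
measures. Finally, it compares the partitions of $C_{a}$ and $C_{b}$ by
re-indexing subsequences of tails. Hare, Mendivil and Zuberman
\cite[Thm.~2]{HMZ} later obtained similar estimates for sum sets with a
separation condition directly from the natural measure, but both of their
packing bounds again rest on a density theorem.

We prove the classification (Theorem~\ref{main}) without any of these tools.
The geometry of $C_{a}$ is used once, and only for the function $h_{a}$: an
interval of length $t$ centered in $C_{a}$ has mass comparable to $h_{a}(t)$.
Since this holds at every point and every small scale, the scales that are best
for another function $h$ are those where $h/h_{a}$ is smallest or largest, and
they are the same at all points. So one can cover and pack with intervals of a
single length, and a maximal separated set supplies the cover and the packing
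together. This replaces the first two layers. The third disappears because the
resulting estimates depend on $a$ only through $h/h_{a}$.

The ingredients are classical, and we indicate their origins as they appear;
what we contribute is the shorter route. No result of the papers cited is
assumed.

\section{Dimension Functions, Covers and Packings}\label{sec-measures}

A \emph{dimension function} is a continuous, strictly increasing function
$h:(0,A]\rightarrow(0,\infty)$ that tends to $0$ at $0$ and is \emph{doubling},
meaning that $h(2t)/h(t)$ is bounded. These functions form the class
$\mathcal{D}$. We put $h(0)=0$.

Write $|U|$ for the length of an interval $U$. A \emph{$\delta$-cover} of
$E\subseteq\mathbb{R}$ is a countable family of intervals of length at most
$\delta$ whose union contains $E$. A \emph{$\delta$-packing} of $E$ is a family
of disjoint open intervals of length at most $\delta$ with centers in $E$. Let
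$H_{\delta}^{h}(E)$ be the infimum of $\sum h(|U_{i}|)$ over the
$\delta$-covers, and $P_{\delta}^{h}(E)$ its supremum over the
$\delta$-packings. The Hausdorff measure, packing pre-measure and packing
measure of $E$ are
\begin{gather*}
H^{h}(E)=\lim_{\delta\rightarrow0}H_{\delta}^{h}(E),\qquad
P_{0}^{h}(E)=\lim_{\delta\rightarrow0}P_{\delta}^{h}(E),\\
P^{h}(E)=\inf\Big\{\sum_{i=1}^{\infty}P_{0}^{h}(F_{i}):E=\bigcup_{i=1}^{\infty}F_{i}\Big\}.
\end{gather*}
In particular, $P^{h}\leq P_{0}^{h}$.

\begin{definition}
For positive continuous functions $f,h$ on $(0,A]$, we write $f\preceq h$ when
$f/h$ is bounded. They are \emph{equivalent}, $f\equiv h$, when both
$f\preceq h$ and $h\preceq f$.
\end{definition}

By continuity, these relations and the doubling property need only be checked
near $0$, so the value of $A$ plays no role.

The next proposition contains all the measure theory we need. Its hypothesis
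is Ahlfors regularity with a general gauge, as studied by Bricchi \cite{Br}.
Bounds of this kind also follow from density theorems (cf.~\cite{TT}). We use
instead the mass distribution principle and the count of separated points
familiar from the theory of box dimension (cf.~\cite[Ch.~5]{Ma}). Measures are
extended to arbitrary sets as outer measures.

\begin{proposition}\label{count}
Let $\mu$ be a Borel probability measure carried by a compact set
$E\subseteq\mathbb{R}$, let $g\in\mathcal{D}$ and let $c>0$. Assume that every
interval $U$ of sufficiently small positive length satisfies
\begin{equation}\label{uniform}
\mu(U)\leq c\,g(|U|),\qquad\text{and}\qquad
g(|U|)\leq c\,\mu(U)\ \text{ if $U$ is centered in $E$}.
\end{equation}
For $h\in\mathcal{D}$, let $\underline{L},\overline{L}\in[0,\infty]$ be the
lower and upper limits of $h(t)/g(t)$ as $t\rightarrow0$. Then
\begin{equation*}
\frac{1}{c}\,\underline{L}\leq H^{h}(E)\leq2c\,\underline{L}
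\qquad\text{and}\qquad
\frac{1}{2c}\,\overline{L}\leq P^{h}(E)\leq P_{0}^{h}(E)\leq c\,\overline{L}.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{uniform}, points have no mass. Let $F\subseteq E$ and let $\delta$ be
small. Summing \eqref{uniform} over any $\delta$-cover $\{U_{i}\}$ and any
$\delta$-packing $\{B_{i}\}$ of $F$ gives
\begin{equation}\label{sums}
\sum g(|U_{i}|)\geq\frac{\mu(F)}{c},\qquad\sum g(|B_{i}|)\leq c.
\end{equation}
With $F=E$, this shows that $H_{\delta}^{h}(E)\geq c^{-1}\inf_{(0,\delta]}h/g$
and $P_{\delta}^{h}(E)\leq c\sup_{(0,\delta]}h/g$. Hence
$H^{h}(E)\geq\underline{L}/c$ and $P_{0}^{h}(E)\leq c\,\overline{L}$.

For the two remaining bounds, take $F\subseteq E$ with $\mu(F)>0$ and a small
$t>0$. Choose $x_{1},\dots,x_{N}\in F$ at mutual distances at least $t$, with
$N$ as large as possible. The $N$ intervals $(x_{i}-t/2,x_{i}+t/2)$ pack $F$.
By maximality, the $2N$ intervals $[x_{i}-t,x_{i}]$, $[x_{i},x_{i}+t]$ cover
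$F$. All have length $t$, so \eqref{sums} gives $\mu(F)/(2c)\leq Ng(t)\leq c$.
Therefore
\begin{equation*}
H_{t}^{h}(F)\leq2Nh(t)\leq2c\,\frac{h(t)}{g(t)},\qquad
P_{t}^{h}(F)\geq Nh(t)\geq\frac{\mu(F)}{2c}\,\frac{h(t)}{g(t)}.
\end{equation*}
As $t\rightarrow0$, the first estimate yields $H^{h}(E)\leq2c\,\underline{L}$,
and the second yields $P_{0}^{h}(F)\geq\mu(F)\overline{L}/(2c)$. If
$E=\bigcup F_{i}$, then $\sum\mu(F_{i})\geq1$, and adding the last inequality
over the pieces with $\mu(F_{i})>0$ gives
$\sum P_{0}^{h}(F_{i})\geq\overline{L}/(2c)$. Thus
$P^{h}(E)\geq\overline{L}/(2c)$.
\end{proof}

\section{The Cantor Set of a Sequence}

\subsection{The set $C_{a}$ and the function $h_{a}$}

Let $a=\{a_{n}\}_{n\geq1}$ be positive, non-increasing and summable, and put
\begin{equation*}
r_{n}=r_{n}^{(a)}=\sum_{i\geq n}a_{i},\qquad s_{n}=s_{n}^{(a)}=\frac{r_{n}}{n}.
\end{equation*}
The numbers $s_{n}$ decrease strictly to $0$, and $s_{2n}<s_{n}/2$.

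Start with $I_{1}=[0,r_{1}]$. For $n=1,2,\dots$, delete from $I_{n}$ an open
interval of length $a_{n}$, leaving closed intervals $I_{2n}$ on the left and
$I_{2n+1}$ on the right. The gaps are placed so that the length of each $I_{n}$
is the total length of the gaps to be deleted from it:
\begin{equation}\label{length}
|I_{n}|=\sum_{m\geq0}\ \sum_{0\leq i<2^{m}}a_{2^{m}n+i}.
\end{equation}
The $2^{k}$ disjoint intervals $I_{n}$ with $2^{k}\leq n<2^{k+1}$ are the
intervals of \emph{step $k$}. The Cantor set $C_{a}$ consists of the points
that lie in an interval of every step.

By \eqref{length}, $|I_{n}|$ is non-increasing in $n$, and the mean length at
step $k$ is $s_{2^{k}}$. Comparing an interval with the means at the next and
the previous step, we get
\begin{equation}\label{means}
s_{2^{k+1}}\leq|I|\leq s_{2^{k-1}}\qquad\text{for every interval $I$ of step $k\geq1$}.
\end{equation}

\begin{definition}
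A positive, continuous, strictly increasing function $h$ is \emph{associated}
to $a$ when the numbers $nh(s_{n})$ are bounded away from $0$ and $\infty$.
\end{definition}

As in \cite{CMMS}, we obtain such a function by interpolation. Set
\begin{equation*}
h_{a}(s_{n})=1/n,
\end{equation*}
make $h_{a}$ affine on each $[s_{n+1},s_{n}]$, and let $h_{a}(t)=t/s_{1}$ for
$t\geq s_{1}$. If $s_{2^{k+2}}\leq t<s_{2^{k+1}}$, then $2t<s_{2^{k}}$, so
$h_{a}(2t)\leq2^{-k}\leq4h_{a}(t)$. Thus $h_{a}\in\mathcal{D}$.

For any positive increasing $h$, the ratio $h/h_{a}$ equals $nh(s_{n})$ at
$s_{n}$, and on $[s_{n+1},s_{n}]$ it lies between $nh(s_{n+1})$ and
$(n+1)h(s_{n})$. Since $(n+1)/n\rightarrow1$,
\begin{equation}\label{limits}
\varliminf_{t\rightarrow0}\frac{h(t)}{h_{a}(t)}=\varliminf_{n\rightarrow\infty}nh(s_{n}),
\qquad
\varlimsup_{t\rightarrow0}\frac{h(t)}{h_{a}(t)}=\varlimsup_{n\rightarrow\infty}nh(s_{n}).
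\end{equation}
In particular, every function associated to $a$ is equivalent to $h_{a}$.

\subsection{Hausdorff and packing measures of $C_{a}$}

Let $\mu$ be the distribution of the point of $C_{a}$ reached by tossing a fair
coin at each step to choose the left or the right interval. Each interval of
step $k$ has mass $2^{-k}$. This measure, the comparison \eqref{means} and a
version of the upper bound below also appear in the proof of
\cite[Thm.~3.5]{CHM}.

\begin{lemma}\label{mass}
The measure $\mu$ satisfies \eqref{uniform} with $E=C_{a}$, $g=h_{a}$ and $c=8$.
\end{lemma}

\begin{proof}
Let $U$ be an interval of length $t\in(0,s_{4})$. Choose $k\geq1$ with
$s_{2^{k+2}}\leq t<s_{2^{k+1}}$, so that $2^{-k-2}\leq h_{a}(t)\leq2^{-k-1}$.

By \eqref{means}, the intervals of step $k$ are longer than $U$. So $U$ meets
at most two of them, and $\mu(U)\leq2\cdot2^{-k}\leq8h_{a}(t)$.

The intervals of step $k+4$ have length at most $s_{2^{k+3}}<t/2$. If the
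center of $U$ is in $C_{a}$, the one containing it lies inside $U$, and
$\mu(U)\geq2^{-k-4}\geq h_{a}(t)/8$.
\end{proof}

Proposition~\ref{count} now gives the following.

\begin{corollary}\label{estimates}
For every $h\in\mathcal{D}$,
\begin{gather*}
\frac{1}{8}\varliminf_{t\rightarrow0}\frac{h(t)}{h_{a}(t)}\leq H^{h}(C_{a})
\leq16\varliminf_{t\rightarrow0}\frac{h(t)}{h_{a}(t)},\\
\frac{1}{16}\varlimsup_{t\rightarrow0}\frac{h(t)}{h_{a}(t)}\leq P^{h}(C_{a})
\leq P_{0}^{h}(C_{a})\leq8\varlimsup_{t\rightarrow0}\frac{h(t)}{h_{a}(t)}.
\end{gather*}
Consequently, $C_{a}$ is $h$-regular exactly when $h\equiv h_{a}$.
\end{corollary}

In view of \eqref{limits}, this recovers the estimates of \cite{GMS}, with
weaker constants. It also contains the comparison of $P^{h}(C_{a})$ with
$P_{0}^{h}(C_{a})$ and the description of the dimension partition by tails in
\cite[Thms.~3.5 and~4.1]{CHM}.

\section{The Classification Theorem}

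\begin{definition}[\cite{CHM}]
The sequences $a$ and $b$ are \emph{weak tail-equivalent} when, for some
positive integers $j$ and $k$, the inequalities
$r_{n}^{(a)}\geq r_{jn}^{(b)}/j$ and $r_{n}^{(b)}\geq r_{kn}^{(a)}/k$ hold for
every $n$.
\end{definition}

\begin{theorem}[Cabrelli, Hare and Molter {\cite[Thm.~4.4]{CHM}}]\label{main}
For positive, non-increasing, summable sequences $a$ and $b$, these four
conditions are equivalent:
\begin{enumerate}
\item $a$ and $b$ have equivalent associated dimension functions;
\item for each $h\in\mathcal{D}$, $C_{a}$ is $h$-regular if and only if $C_{b}$ is;
\item $\mathcal{H}_{\alpha}^{C_{a}}\cap\mathcal{P}_{\beta}^{C_{a}}
=\mathcal{H}_{\alpha}^{C_{b}}\cap\mathcal{P}_{\beta}^{C_{b}}$ whenever
$\alpha\leq\beta$ in $\{0,1,\infty\}$;
\item $a$ and $b$ are weak tail-equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{limits}, condition (1) means $h_{a}\equiv h_{b}$, whichever
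associated functions are chosen.

(1 $\Rightarrow$ 3) For each $h\in\mathcal{D}$, the ratios $h/h_{a}$ and
$h/h_{b}$ are within constant factors of each other. By
Corollary~\ref{estimates}, so are $H^{h}(C_{a})$ and $H^{h}(C_{b})$, and so are
$P^{h}(C_{a})$ and $P^{h}(C_{b})$.

(3 $\Rightarrow$ 2) Take $\alpha=\beta=1$.

(2 $\Rightarrow$ 1) By Corollary~\ref{estimates}, condition (2) says that
$h\equiv h_{a}$ exactly when $h\equiv h_{b}$. Take $h=h_{a}$.

(1 $\Leftrightarrow$ 4) The computation used in \cite{CHM} for one direction is
reversible. As $h_{b}$ is strictly increasing and
$h_{b}(s_{jn}^{(b)})=1/(jn)$, for all positive integers $j,n$ we have
\begin{equation*}
r_{n}^{(a)}\geq\frac{r_{jn}^{(b)}}{j}
\quad\Longleftrightarrow\quad s_{n}^{(a)}\geq s_{jn}^{(b)}
\quad\Longleftrightarrow\quad nh_{b}(s_{n}^{(a)})\geq\frac{1}{j}.
\end{equation*}
So one $j$ works for all $n$ if and only if the positive numbers
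$nh_{b}(s_{n}^{(a)})$ have a positive lower limit. By \eqref{limits}, this
means $h_{a}\preceq h_{b}$. Exchanging $a$ and $b$ completes the proof.
\end{proof}

The same estimates show that either measure alone detects the classification.

\begin{corollary}
Each of the equalities $\mathcal{H}_{1}^{C_{a}}=\mathcal{H}_{1}^{C_{b}}$ and
$\mathcal{P}_{1}^{C_{a}}=\mathcal{P}_{1}^{C_{b}}$ is equivalent to the
conditions of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Both follow from (1), by the proof of (1 $\Rightarrow$ 3). Conversely, by
Corollary~\ref{estimates}, the first equality gives
$h_{b}\in\mathcal{H}_{1}^{C_{a}}$ and hence $h_{a}\preceq h_{b}$, while the
second gives $h_{b}\in\mathcal{P}_{1}^{C_{a}}$ and hence $h_{b}\preceq h_{a}$.
In either case $h_{a}\equiv h_{b}$ by symmetry.
\end{proof}

Finally, none of our estimates uses the doubling property of $h$.
Theorem~\ref{main} therefore remains true if that requirement is dropped from
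the definition of $\mathcal{D}$.

\end{document}
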